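\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand\O{\Omega}
\def\G{\Gamma}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\bn{{\bf n}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\cC{\mathcal C}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\tri}{|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Least squares on arbitrary meshes]{Least-Squares Finite Element Methods on
Arbitrary Meshes and Lipschitz Domains: Norm Equivalence and Quasi-Optimality
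without Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A first-order system least-squares method can impose a Dirichlet condition by an
$L^2$ penalty with weight $h^{-1}$. Its uniform stability has been derived from an
inverse inequality for discrete traces, which is false when the boundary cuts the
mesh. We show that neither this inequality nor any stabilization is needed.
First, we prove the norm equivalence for all continuous piecewise polynomials, on
every Lipschitz domain, for possibly indefinite elliptic systems with bounded
measurable coefficients. Nothing is assumed about the shape of the pieces or their
position relative to the boundary: $h(x)$ may be any Lipschitz length scale at
which a ball meets boundedly many of them. The proof rests on a unique continuation
principle, by which a piecewise polynomial with a small residual cannot concentrate
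its energy near the boundary. Second, on every shape-regular background mesh the
method satisfies C\'ea's lemma in $H(\dv;\O)\times H^1(\O)$ for every Dirichlet
problem and every cut. We also treat mixed boundary conditions and prove two-sided a
posteriori estimates. Third, on unfitted meshes $h^{-1}$ is the only correct power:
weaker weights destroy the norm equivalence, and stronger weights destroy
quasi-optimality.
\end{abstract}

\maketitle

\section{Introduction}

A first-order system least-squares method approximates the solution $u$ of an
elliptic problem and its flux $\sigma$ by minimizing the squared $L^2$ residuals of
the equations that link them \cite{CLMM}. When the functional is equivalent to the
squared norm of $H(\dv;\O)\times H^1(\O)$, every trial space yields a symmetric
positive definite system and a quasi-optimal approximation, even for indefinite
equations. We impose the Dirichlet condition $u=\phi$ on $\G_D$ by adding
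$$
\|h^{-1/2}(v-\phi)\|_{0,\G_D}^2
$$
to the functional, with $h$ the local mesh size, and we ask for which domains and
trial spaces the equivalence survives.

Since the work of Bramble and Schatz \cite{BS}, the purpose of such terms has been
to free the trial space from the geometry. Jespersen \cite{Jes} introduced this one
for the first-order system, and Bensow and Larson \cite{BL} used it for the
diffusion equation. Zhang \cite{Z26} recently proved the norm equivalence for
general second-order equations, on polyhedra with shape-regular meshes that fit the
boundary. That proof combines the stability of the boundary value problem with the
inverse inequality
\begin{equation}\label{eq:inv}
\|g\|_{1/2,\G_D}\le C\|h^{-1/2}g\|_{0,\G_D}\qquad\text{for all discrete traces }g.
\end{equation}
On a mesh that does not fit the boundary, \eqref{eq:inv} is false. A cell may meet
$\O$ in an arbitrarily small set, and a basis function then has a trace of
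$H^{1/2}$ norm one and a negligible penalty.

This is the small-cut problem of unfitted finite elements; see the review
\cite{dP23}. Nitsche's method, left unstabilized, can lose accuracy on bad cuts
\cite{dPLM}. The usual remedies change the method by a ghost penalty \cite{Bur} or
the space by aggregation \cite{BVM}, and the unfitted least-squares methods of
\cite{Yang,HLY} also contain stabilization terms. Another remedy is to strengthen
the boundary norm. On fitted meshes this is done with multilevel or dual norms in
\cite{Sta,Ste,MSS}. The work closest to ours on unfitted meshes is that of
Elfverson, Larson and Larsson \cite{ELL}, who let the residual of the equation
replace an inverse inequality in Nitsche's method. They use $C^1$ splines on smooth
domains and add a penalty on the tangential gradient of $v-\phi$, precisely because
\eqref{eq:inv} fails. We show that the least-squares functional needs no addition.

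We prove three groups of results. The main one is the norm equivalence,
Theorem~\ref{thm:main}. It holds on every Lipschitz domain, for elliptic systems
with bounded measurable coefficients, and for every $v\in H^1(\O)$ that consists of
at most $N$ polynomials in each ball $B(y,h(y))$, $y\in\G_D$. The constants depend
on $N$ and on the degree, but not on $h$ or on the pieces. This covers arbitrarily
small cuts, degenerate and curved cells, trimmed splines, and ReLU networks. In
place of \eqref{eq:inv} we show that
$$
\|v\|_{1/2,\G_D}\le\eps\|(\tau,v)\|_{H(\dv)\times H^1}
+C_\eps\big(\|h^{-1/2}v\|_{0,\G_D}+\|\text{constitutive residual}\|_{0,\O}\big)
\qquad\forall\eps>0 .
$$
The reason is unique continuation. A piecewise polynomial that nearly solves an
elliptic equation in a cone is controlled there by any one of its large pieces.
Starting at a point in a small cut cell, we enlarge a cone until it reaches the
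size $h$. The number of scales crossed is unbounded, but the controlling piece has
to be changed at most $N$ times.

The second group concerns errors. For standard Lagrange and Raviart--Thomas
elements on an unfitted shape-regular mesh, the method is quasi-optimal in
$H(\dv;\O)\times H^1(\O)$ for every Dirichlet problem (Theorem~\ref{thm:cea}). No
regularity of the solution is assumed, and the mesh need not resolve the geometry.
To our knowledge, no such result was known for an unfitted method with the plain
$L^2$ penalty and no stabilization. We extend it to mixed boundary conditions
(Theorem~\ref{thm:mixed}) and prove two error equivalences
(Theorem~\ref{thm:apost}).

The third group concerns the weight. On fitted meshes, over-penalization is
harmless up to a data term \cite{Z26}. On unfitted meshes, multiplying the weight
by $\lambda\gg1$ multiplies the worst quasi-optimality constant by $\lambda^{1/2}$
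(Proposition~\ref{prop:sharp}). Hence $h^{-1}$ is the only power that gives both
stability and quasi-optimality.

Our constants come from a compactness argument and are not explicit in $N$ or in
the degree. We assume exact integration, and we do not treat the conditioning of a
particular basis, which is a separate aspect of small cuts \cite{dP23}.

Sections~\ref{sec:not} and~\ref{sec:fos} fix the setting. Section~\ref{sec:uc}
contains the unique continuation argument and Section~\ref{sec:ne} the norm
equivalence. Sections~\ref{sec:apriori}--\ref{sec:apost} give the a priori and a
posteriori estimates, and Section~\ref{sec:sharp} the counterexamples.

\section{Notation, geometry and trial classes}\label{sec:not}

\subsection{Domain and trace norms}
Let $\O\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain with boundary
$\G$, scaled so that $\operatorname{diam}\O<1$. Let $\G_D\ne\emptyset$ and $\G_N$
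be disjoint relatively open sets that cover $\G$ up to a null set. We assume
\begin{equation}\label{eq:thick}
|\G_D\cap B(y,r)|\ge c_Dr^{d-1}\qquad\forall y\in\overline{\G_D},\ 0<r\le1 .
\end{equation}
This holds if $\G_N=\emptyset$ or if $\G_D$ has a Lipschitz relative boundary. A
\emph{cone} is the intersection of an open circular cone with a ball centered at its
vertex. We use three standard facts, with constants $r_0\le1$, $\vartheta<\pi/2$ and
$\kappa\ge1$ that depend only on $c_D$ and the Lipschitz character of $\O$.
\begin{itemize}
\item[(G1)] Every $x\in\O$ is the vertex of a cone in $\O$ of radius $r_0$ and
half-angle $\vartheta$.
\item[(G2)] For every ball $B$ of radius $r$ and every $t>0$, we have
$|\G\cap B|\le\kappa r^{d-1}$ and
$|\{x\in B:\dist(x,\G)<t\}|\le\kappa tr^{d-1}$.
\item[(G3)] For $y\in\overline{\G_D}$, $0<r\le1$ and $v\in H^1(\O)$,
$$
\|v\|^2_{0,\O\cap B(y,r)}\le\kappa\big(r^2\|\nabla v\|^2_{0,\O\cap B(y,\kappa r)}
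+r\|v\|^2_{0,\G_D\cap B(y,\kappa r)}\big).
$$
\end{itemize}
The last is the Friedrichs inequality in a boundary chart, and it uses
\eqref{eq:thick}.

Solutions take values in $\R^m$ and fluxes in $\R^{m\times d}$. The divergence acts
row by row, and we omit $m$ from the notation for spaces. Let $H^1_D$ be the
subspace of $H^1(\O)$ with zero trace on $\G_D$, and put
$$
\|g\|_{1/2,\G_D}:=\inf\{\|w\|_{1,\O}:\ w|_{\G_D}=g\},\qquad
\|q\|_{-1/2,\G_N}:=\sup_{0\ne w\in H^1_D}\frac{(q,w)_{\G_N}}{\|w\|_{1,\O}} .
$$
Let $\Sigma$ be the space of $\tau\in H(\dv;\O)$ for which some
$\tau\bn\in L^2(\G_N)$ satisfies
$(\tau,\nabla w)_\O+(\dv\tau,w)_\O=(\tau\bn,w)_{\G_N}$ for all $w\in H^1_D$. Then
$\|\tau\bn\|_{-1/2,\G_N}\le\|\tau\|_{H(\dv;\O)}$. We write
$$
\|(\tau,v)\|_X^2:=\|\tau\|^2_{H(\dv;\O)}+\|v\|^2_{1,\O},\qquad
\av{f}_E:=|E|^{-1}\int_E|f| .
$$

\subsection{Piecewise polynomials}\label{sec:classes}
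A function $v\in W^{1,1}(U)$ has \emph{at most $N$ pieces of degree $k$ in $U$} if
there are $\R^m$-valued polynomials $p_1,\dots,p_N$ of degree at most $k$ with
$v(x)\in\{p_1(x),\dots,p_N(x)\}$ for almost every $x\in U$. Then
$\nabla v=\nabla p_j$ almost everywhere on $\{v=p_j\}$. A \emph{length scale} is a
function $h:\overline\O\to(0,1]$ with $|h(x)-h(y)|\le|x-y|$. We define
$$
\cP(h,N,k):=\{v\in H^1(\O):\ v\text{ has at most $N$ pieces of degree $k$ in }
\O\cap B(y,h(y))\ \forall y\in\G_D\}.
$$
The difference of two members lies in $\cP(h,N^2,k)$. There are three main examples.

\emph{(a) Arbitrary partitions.} Partition $\O$ into finitely many cells of any
shape, with no point in the closure of more than $N$ cells. Then
$$
h(x):=\sup\{r\le1:\ B(x,r)\text{ meets at most $N$ cells}\}
$$
is a length scale, and $\cP(h,N,k)$ contains every function in $H^1(\O)$ that is a
polynomial of degree $k$ on each cell.

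\emph{(b) Unfitted shape-regular meshes.} Let $\cT$ be a conforming shape-regular
simplicial mesh, possibly graded, of a convex polytope $D$ of diameter at most one
whose interior contains $\overline\O$. Write $h_K$ for the diameter of the closed
element $K$, $h_{\max}$ for the largest $h_K$, and $\omega_K$ for the patch of
elements touching $K$. For $k\ge1$, let $V_h$ and $\Sigma_h\subset\Sigma$ consist of
the restrictions to $\O$ of the Lagrange space $P_k$ and the Raviart--Thomas space
$RT_{k-1}$ on $\cT$. Let $h$ be a small fixed multiple of the continuous piecewise
linear function whose nodal values are the largest adjacent diameters. Then $h$ is
a length scale, $h\simeq h_K$ on $K$, and $D\cap B(y,h(y))\subset\omega_K$ for
$y\in K$. So $V_h\subset\cP(h,N,k)$ with $N$ determined by the shape regularity. For
any position of $\G$,
\begin{equation}\label{eq:cuttrace}
\|w\|^2_{0,\G\cap K}\lesssim h_K^{-1}\|w\|^2_{0,K}+h_K\|\nabla w\|^2_{0,K}
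\qquad\forall w\in H^1(K).
\end{equation}
To see this, extend $w$ with support in a ball of radius $Ch_K$ and apply the
$W^{1,1}(\O)$ trace theorem to $|w|^2$.

\emph{(c) Networks.} A feed-forward network with $W$ neurons in $L$ hidden layers
and activation $t\mapsto\max\{0,t\}^r$, $r\in\mathbb N$, belongs to
$\cP(1,2^W,r^L)$, whatever its parameters.

\section{The first-order system and the least-squares functional}\label{sec:fos}

Let $A,b,\beta,\mu$ be bounded measurable fields of linear maps of the appropriate
sizes, and put
$$
R_1(\tau,v):=\tau+A\nabla v+bv,\qquad R_2(\tau,v):=\dv\tau+\beta\nabla v+\mu v .
$$
Given $f_1,f_2\in L^2(\O)$, $\phi\in H^{1/2}(\G_D)$ and $\psi\in L^2(\G_N)$, we seek
$\bz=(\sigma,u)\in\Sigma\times H^1(\O)$ with
\begin{equation}\label{eq:fos}
R_1(\bz)=-f_2,\quad R_2(\bz)=f_1\quad\text{in }\O,\qquad
u=\phi\quad\text{on }\G_D,\qquad\sigma\bn=\psi\quad\text{on }\G_N .
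\end{equation}

\begin{assum}[ellipticity and well-posedness]\label{ass}
There are $\Lambda_0,\Lambda_1>0$ such that, almost everywhere,
\begin{equation}\label{eq:LH}
|A|\le\Lambda_1,\qquad
A(e\otimes\xi):(e\otimes\xi)\ge\Lambda_0|e|^2|\xi|^2\qquad\forall e\in\R^m,\ \xi\in\R^d .
\end{equation}
The form $a(w,v):=(A\nabla w+bw,\nabla v)_\O+(\beta\nabla w+\mu w,v)_\O$ induces an
isomorphism $H^1_D\to(H^1_D)'$.
\end{assum}

For $m=1$ the second condition is equivalent to uniqueness, by the Fredholm
alternative, so the equations of \cite{Z26} are included. Linear elasticity is
included by Korn's inequality. Under Assumption~\ref{ass}, \eqref{eq:fos} has a
unique solution. The following bound is that of \cite{Z23,Z26}.

\begin{lem}[stability]\label{lem:stab}
Let Assumption~\ref{ass} hold. For all $\by=(\tau,v)\in\Sigma\times H^1(\O)$,
$$
\|\by\|_X\le C_S\big(\|R_1(\by)\|_{0,\O}+\|R_2(\by)\|_{0,\O}
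+\|\tau\bn\|_{-1/2,\G_N}+\|v\|_{1/2,\G_D}\big).
$$
\end{lem}

\begin{proof}
For $w\in H^1_D$ we have
$a(v,w)=(R_1,\nabla w)_\O+(R_2,w)_\O-(\tau\bn,w)_{\G_N}$. Subtracting from $v$ an
extension of its Dirichlet trace and using the isomorphism bounds $\|v\|_{1,\O}$.
The definitions of $R_1$ and $R_2$ then bound $\tau$ and $\dv\tau$.
\end{proof}

Let $\cN$ be a nonnegative quadratic form on $L^2(\G_N)$ with
$\|q\|^2_{-1/2,\G_N}\le C_{\cN}\,\cN(q)$. The standard choice is
$\cN(q)=\|q\|^2_{0,\G_N}$; Section~\ref{sec:neu} gives another. For a length scale
$h$ and $\by=(\tau,v)$, define
\begin{align*}
J(\by)&:=\|R_1(\by)+f_2\|^2_{0,\O}+\|R_2(\by)-f_1\|^2_{0,\O}
+\|h^{-1/2}(v-\phi)\|^2_{0,\G_D}+\cN(\tau\bn-\psi),\\
\tri\by\tri^2&:=\|\by\|_X^2+\|h^{-1/2}v\|^2_{0,\G_D}+\cN(\tau\bn).
\end{align*}
Let $J_0$ be the functional with zero data. Then
\begin{equation}\label{eq:cont}
J(\by)=J_0(\by-\bz),\qquad J_0(\by)\lesssim\tri\by\tri^2
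\qquad\forall\by\in\Sigma\times H^1(\O).
\end{equation}
Replacing $h$ by a comparable weight, such as $h_K$, affects only the constants
below. With the standard $\cN$, $J$ is thus the functional of \cite{Z26}, apart from
an inessential factor $A^{-1/2}$ in the first term.

From now on, constants depend only on $d$, $m$, $N$, $k$, $c_D$, the Lipschitz
character of $\O$, the bounds on the coefficients, $C_S$ and $C_{\cN}$, and in
setting (b) on the shape regularity. They never depend on $h$, on the pieces, or on
the position of $\G$ relative to them.

\section{Piecewise polynomials with a small residual: unique continuation and a
pointwise bound}\label{sec:uc}

This section uses only \eqref{eq:LH}. Solutions of equations with measurable
coefficients do not have the unique continuation property in general. Piecewise
polynomial solutions do.

\begin{lem}[unique continuation]\label{lem:uc}
Let $U$ be open and connected, let $A$ satisfy \eqref{eq:LH}, and let
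$v\in W^{1,1}(U)$ have finitely many polynomial pieces. If $\dv(A\nabla v)=0$ in $U$
and $\nabla v=0$ on a set of positive measure, then $v$ is constant.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_N$ be the distinct pieces; we may assume $N\ge2$. Multiply together
one nonzero component of each difference $p_i-p_j$, and let $P$ be the square-free
part of the product. Outside $Z:=\{P=0\}$ the values $p_j(x)$ are distinct. On a
small ball in $U\setminus Z$ the ranges of the $p_j$ therefore have positive mutual
distance, so the indicator function of $\{v=p_j\}$ is a Lipschitz function of $v$.
It belongs to $W^{1,1}$ and hence is constant. Thus $v$ is a single polynomial on
each component of $U\setminus Z$. One of these polynomials is constant by
hypothesis, and we subtract this constant from $v$.

Since $P$ is square-free, the algebraic set $Z_0:=\{P=0,\ \nabla P=0\}$ has
dimension at most $d-2$. Hence $U\setminus Z_0$ is connected. Let $W$ be the set of
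points of $U\setminus Z_0$ near which $v$ vanishes. It is open and nonempty, so it
suffices to show that it is closed in $U\setminus Z_0$. Let
$x_0\in\overline W\cap(U\setminus Z_0)$. If $x_0\notin Z$, then clearly $x_0\in W$.

If $x_0\in Z$, choose analytic coordinates $(y,t)$ with $t=P(x)$ on a small cube
around $x_0$. On each half of the cube $v$ is a polynomial. After replacing $P$ by
$-P$ if necessary, $v=0$ for $t<0$ and $v=p$ for $t>0$. Suppose that $p\ne0$. The
traces on $t=0$ agree, so $p=t^\ell g(y,t)$ with $\ell\ge1$, $g$ analytic, and
$g_0:=g(\cdot,0)\not\equiv0$. Choose a smooth compactly supported $\chi(y)\ge0$ with
$\chi g_0\not\equiv0$, and test the equation with the Lipschitz function
$w:=\chi(y)g_0(y)(1-|t|/s)_+$ for small $s>0$. For $0<t<s$,
$$
\nabla v=\ell t^{\ell-1}g_0\otimes\nabla P+O(t^\ell),\qquad
\nabla w=-s^{-1}\chi\,g_0\otimes\nabla P+O(1).
$$
By \eqref{eq:LH},
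$0=\int A\nabla v:\nabla w\le-cs^{\ell-1}+Cs^\ell$ with $c>0$. This is impossible
for small $s$. Hence $p=0$ and $x_0\in W$.
\end{proof}

We use the Remez inequality of Brudnyi and Ganzburg \cite{BG} in the following
form. If $U$ is bounded and convex, $E\subset U$, $|E|\ge\theta|U|$, and $p$ is a
polynomial of degree at most $k$, then
\begin{equation}\label{eq:remez}
\sup_U|p|\le C(d,m,k,\theta)\av{p}_E .
\end{equation}
It follows from the usual form, which has $\sup_E|p|$ on the right, by applying that
form to the subset of $E$ where $|p|\le2\av{p}_E$.

\begin{lem}[one scale]\label{lem:one}
For every $\eps>0$ there is a constant
$C_\eps=C(\eps,d,m,N,k,\vartheta,\Lambda_0,\Lambda_1)$ with the following property.
Let $U$ be a cone of half-angle $\vartheta$, let $A$ satisfy \eqref{eq:LH}, let
$v\in W^{1,3/2}(U)$ have at most $N$ pieces of degree $k$, and let $G\in L^1(U)$
satisfy $\dv(A\nabla v-G)=0$. Then, for every $E\subset U$ with $|E|\ge|U|/N$,
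$$
\av{\nabla v}_U\le\eps\av{|\nabla v|^{3/2}}_U^{2/3}
+C_\eps\big(\av{\nabla v}_E+\av{G}_U\big).
$$
\end{lem}

\begin{proof}
The statement is invariant under rigid motions and dilations, so we fix $U$. If it
fails for some $\eps$, there are $v_i,A_i,G_i,E_i$ as in the statement such that
$v_i$ has mean zero and
$$
\av{\nabla v_i}_U=1,\qquad\av{|\nabla v_i|^{3/2}}_U^{2/3}\le1/\eps,\qquad
\av{\nabla v_i}_{E_i}+\av{G_i}_U\to0 .
$$
Along a subsequence, $v_i\to v$ weakly in $W^{1,3/2}$ and strongly in $L^1$, and
$A_i\to A$ weakly-$*$ in $L^\infty$. The limit $A$ satisfies \eqref{eq:LH}.

Partition $U$ into measurable sets $U_{i,j}$, $j=1,\dots,N$, on which $v_i$ equals a
polynomial $p_{i,j}$. After passing to a further subsequence, for each $j$ either
$|U_{i,j}|\to0$ or $\inf_i|U_{i,j}|>0$. Let $I$ be the set of indices of the second
kind. For $j\in I$ the polynomials $p_{i,j}$ are bounded by \eqref{eq:remez}, so we
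may assume $p_{i,j}\to p_j$. It follows that $v(x)\in\{p_j(x):j\in I\}$ almost
everywhere.

We claim that $\nabla v_i\to\nabla v$ in measure. Let $j,l\in I$ and consider the
set $U_{i,j}\cap\{v=p_l\}$. If $p_j=p_l$ as polynomials, then
$\nabla v_i-\nabla v=\nabla(p_{i,j}-p_j)$ on this set, and this tends to zero
uniformly. Otherwise $p_j\ne p_l$ almost everywhere. Since $v_i-v=p_{i,j}-p_l$ on
the set and $v_i\to v$ in measure, the measure of the set tends to zero. This proves
the claim.

With the bound in $L^{3/2}$ we obtain $\nabla v_i\to\nabla v$ in $L^1$. Hence
$\av{\nabla v}_U=1$, and $A_i\nabla v_i\to A\nabla v$ in distributions, so
$\dv(A\nabla v)=0$. Moreover $\int_{E_i}|\nabla v|\to0$. For $t>0$,
$$
|U|/N\le|E_i|\le|\{|\nabla v|\le t\}|+t^{-1}\int_{E_i}|\nabla v| .
$$
Letting $i\to\infty$ and then $t\to0$ shows that $\nabla v$ vanishes on a set of
positive measure. By Lemma~\ref{lem:uc}, $v$ is constant, a contradiction.
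\end{proof}

Applying Lemma~\ref{lem:one} once per dyadic scale would give a constant that
depends on the size of the cut. The next proof applies it at most $N$ times.

\begin{thm}[all scales]\label{thm:all}
Let $\cC_r$, $0<r\le\rho$, be the cones of radius $r$ with a common vertex, a common
axis and half-angle $\vartheta$. Let $A$, $v$ and $G$ be as in Lemma~\ref{lem:one}
with $U=\cC_\rho$, and put
$$
M_v:=\sup_{r\le\rho}\av{|\nabla v|^{3/2}}_{\cC_r}^{2/3},\qquad
M_G:=\sup_{r\le\rho}\av{G}_{\cC_r}.
$$
For every $\eps>0$ there is $C_\eps$, with the same dependence as in
Lemma~\ref{lem:one}, such that
$$
\sup_{r\le\rho}\av{\nabla v}_{\cC_r}\le\eps M_v
+C_\eps\big(M_G+\av{\nabla v}_{\cC_\rho}\big).
$$
\end{thm}

\begin{proof}
We may assume that $M_v$ and $M_G$ are finite. Put $U_i:=\cC_{2^{-i}\rho}$ and
$a_i:=\av{\nabla v}_{U_i}$ for $i\ge0$. It suffices to bound $\sup_ia_i$. Partition
$U_0$ into sets $E_1,\dots,E_N$ with $v=p_j$ on $E_j$. Call $j$ \emph{large at level
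$i$} if $|E_j\cap U_i|\ge|U_i|/N$. At every level some index is large. Let $n(i)$ be
the number of indices that are large at one of the levels $0,\dots,i$, so that
$1\le n(i)\le N$. Define
$$
b_0:=0,\qquad b_n:=\sup\{a_i:\ n(i)\le n\}\quad(1\le n\le N),
$$
with $\sup\emptyset=0$.

Let $n(i)\le n$, let $j$ be large at level $i$, and let $i'\le i$ be the first level
at which $j$ is large. Since $U_i\subset U_{i'}$, \eqref{eq:remez} gives
$$
\av{\nabla v}_{E_j\cap U_i}\le\sup_{U_{i'}}|\nabla p_j|
\le C\av{\nabla p_j}_{E_j\cap U_{i'}}\le CNa_{i'} .
$$
If $i'\ge1$, then $n(i'-1)<n(i')\le n$, and so
$a_{i'}\le2^da_{i'-1}\le2^db_{n-1}$. In either case $a_{i'}\le a_0+2^db_{n-1}$.
Lemma~\ref{lem:one} on $U_i$ with $E=E_j\cap U_i$, followed by the supremum over
$i$, yields
\begin{equation}\label{eq:rec}
b_n\le\eps M_v+C'_\eps(M_G+a_0+b_{n-1})\qquad\forall\eps>0 .
\end{equation}

We now show by induction on $n$ that for every $\eps>0$ there is $C_{n,\eps}$ with
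$b_n\le\eps M_v+C_{n,\eps}(M_G+a_0)$. This is trivial for $n=0$. For the step, use
\eqref{eq:rec} with $\eps/2$ and the induction hypothesis with
$\eps/(2C'_{\eps/2})$. Since $b_N=\sup_ia_i$, the theorem follows.
\end{proof}

\section{Norm equivalence}\label{sec:ne}

For $\delta>0$ let $S_\delta:=\{x\in\O:\ \dist(x,\G_D)<\delta h(x)\}$. We first show
that the energy of $v$ cannot concentrate in this strip. Passing from cones to
$L^2$ bounds through the maximal function is a familiar device from the proofs of
Poincar\'e and Korn inequalities.

\begin{prop}[no concentration]\label{prop:nc}
Let $A$ satisfy \eqref{eq:LH}. For every $\eps>0$ there is $C_\eps$ such that, for
all $0<\delta\le1/4$ and all $\by=(\tau,v)\in H(\dv;\O)\times\cP(h,N,k)$,
$$
\|\nabla v\|_{0,S_\delta}\le\big(\eps+C_\eps\delta^{1/(2d)}\big)\|\by\|_X
+C_\eps\|R_1(\by)\|_{0,\O}.
$$
\end{prop}

\begin{proof}
Extend $\dv\tau$ by zero and solve a Poisson problem in a unit ball containing $\O$.
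The gradient $F_0$ of the solution satisfies $\dv F_0=\dv\tau$ in $\O$ and
$\|F_0\|_{1,\O}\lesssim\|\dv\tau\|_{0,\O}$. Put $F:=F_0+bv$ and $G:=R_1(\by)-F$.
Then $A\nabla v-G=F_0-\tau$ is divergence free. By Sobolev's inequality,
$\|F\|_{L^{\bar p}(\O)}\lesssim\|\by\|_X$ with $\bar p:=2d/(d-1)$.

Let $x\in S_\delta$ be a Lebesgue point of $\nabla v$. There is $y\in\G_D$ with
$|x-y|<h(x)/4$. Then $h(y)\ge\frac34h(x)$, and so
$B_x:=B(x,h(x)/2)\subset B(y,h(y))$. By (G1), $\O\cap B_x$ contains a cone with
vertex $x$ and radius $r_0h(x)/2$, and $v$ has at most $N$ pieces in it. The
averages of $|\nabla v|$ over the shrinking cones tend to $|\nabla v(x)|$.
Theorem~\ref{thm:all} therefore gives
\begin{equation}\label{eq:pt}
|\nabla v(x)|\le\eps\big(\cM(|\nabla v|^{3/2})(x)\big)^{2/3}
+C_\eps\big(\cM R_1(x)+\cM F(x)+T(x)\big).
\end{equation}
Here $\cM$ is the Hardy--Littlewood maximal operator, applied to extensions by zero,
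and $T(x)^2:=h(x)^{-d}\|\nabla v\|^2_{0,\O\cap B_x}$.

We take $L^2(S_\delta)$ norms in \eqref{eq:pt}. Since $\cM$ is bounded on $L^{4/3}$
and on $L^2$, the first two terms contribute
$C\eps\|\nabla v\|_{0,\O}+C_\eps\|R_1\|_{0,\O}$. By (G2), $|S_\delta|\lesssim\delta$,
so
$$
\|\cM F\|_{0,S_\delta}\le|S_\delta|^{1/(2d)}\|\cM F\|_{L^{\bar p}}
\lesssim\delta^{1/(2d)}\|\by\|_X .
$$
Finally, let $x\in S_\delta$ and $x'\in\O\cap B_x$. Then
$\frac12h(x)\le h(x')\le\frac32h(x)$, so $x\in B(x',h(x'))$ and
$\dist(x,\G)<2\delta h(x')$. For fixed $x'$, these points $x$ form a set of measure
at most $2\kappa\delta h(x')^d$, by (G2). Fubini's theorem gives
$\|T\|^2_{0,S_\delta}\lesssim\delta\|\nabla v\|^2_{0,\O}$. Renaming $\eps$ completes
the proof.
\end{proof}

\begin{lem}[lifting from a strip]\label{lem:lift}
For all $v\in H^1(\O)$ and $0<\delta\le1/(8\kappa)$,
$$
\|v\|_{1/2,\G_D}\le C\big(\|\nabla v\|_{0,S_{8\kappa\delta}}
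+\delta^{-1/2}\|h^{-1/2}v\|_{0,\G_D}\big),
$$
with $C$ independent of $\delta$.
\end{lem}

\begin{proof}
The function $\chi:=(1-\dist(\cdot,\G_D)/(\delta h))_+$ equals one on $\G_D$,
vanishes in $\O\setminus S_\delta$, and satisfies $|\nabla\chi|\le2/(\delta h)$.
Hence
$$
\|v\|_{1/2,\G_D}\le\|\chi v\|_{1,\O}\le\|\nabla v\|_{0,S_\delta}
+3\|(\delta h)^{-1}v\|_{0,S_\delta}.
$$
To bound the last term, apply (G3) with $r=r(y):=4\delta h(y)$, multiply by
$r(y)^{-1-d}$, and integrate over $y\in\G_D$. Whenever $|x-y|<\kappa r(y)$, we have
$\frac12h(y)\le h(x)\le\frac32h(y)$, and hence $|x-y|<8\kappa\delta h(x)$. By
Fubini's theorem and (G2), the integrated right-hand side is at most a constant
times
$$
\|\nabla v\|^2_{0,S_{8\kappa\delta}}+\|(\delta h)^{-1/2}v\|^2_{0,\G_D}.
$$
For the left-hand side, let $x\in S_\delta$ and let $y_0\in\overline{\G_D}$ be a
nearest point. Every $y\in\G_D\cap B(y_0,\delta h(x))$ satisfies
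$|x-y|<2\delta h(x)<r(y)$. By \eqref{eq:thick}, these $y$ have measure at least
$c_D(\delta h(x))^{d-1}$. So the integrated left-hand side is at least
$c\|(\delta h)^{-1}v\|^2_{0,S_\delta}$.
\end{proof}

\begin{thm}[norm equivalence]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $h$ be any length scale. Then
$$
C_1\tri\by\tri^2\le J_0(\by)\le C_2\tri\by\tri^2
\qquad\forall\by\in\Sigma\times\cP(h,N,k),
$$
with $C_1,C_2>0$ independent of $h$, of the pieces, and of the position of the
boundary relative to them.
\end{thm}

\begin{proof}
The upper bound is \eqref{eq:cont}. For the lower bound, combine
Lemma~\ref{lem:lift} with Proposition~\ref{prop:nc}, choosing first the tolerance in
the proposition and then $\delta\le1/(32\kappa)$ small. This gives, for every
$\eps>0$,
$$
\|v\|_{1/2,\G_D}\le\eps\|\by\|_X
+C_\eps\big(\|R_1(\by)\|_{0,\O}+\|h^{-1/2}v\|_{0,\G_D}\big).
$$
Insert this into Lemma~\ref{lem:stab} with $\eps=1/(2C_S)$, and absorb the first
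term. We obtain $\|\by\|_X^2\lesssim J_0(\by)$. The remaining terms of
$\tri\by\tri^2$ also occur in $J_0(\by)$.
\end{proof}

The small parameters $\eps$ and $\delta$ appear only in the proof. The method has no
parameter that must pass a threshold, and $h$ need not be small, even for indefinite
problems.

\section{LSFEM without stabilization and a priori error estimates}\label{sec:apriori}

The least-squares finite element method (LSFEM) minimizes $J$ over a
finite-dimensional subspace $\cX$ of $\Sigma\times\cP(h,N,k)$. By
Theorem~\ref{thm:main} the minimizer is unique. The next result also allows
nonlinear trial sets and inexact minimization.

\begin{thm}[quasi-optimality on arbitrary meshes]\label{thm:qo}
Let Assumption~\ref{ass} hold, let $\cX$ be any subset of
$\Sigma\times\cP(h,N,k)$, and let $\bz_h\in\cX$ satisfy
$J(\bz_h)\le\inf_{\cX}J+\varrho^2$ with $\varrho\ge0$. Then
$$
\tri\bz-\bz_h\tri\lesssim\inf_{\by\in\cX}\tri\bz-\by\tri+\varrho .
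$$
\end{thm}

\begin{proof}
For $\by\in\cX$, the pair $\bz_h-\by$ lies in $\Sigma\times\cP(h,N^2,k)$. By
Theorem~\ref{thm:main} and \eqref{eq:cont},
$$
\tri\bz_h-\by\tri\lesssim J(\bz_h)^{1/2}+J(\by)^{1/2}\le2J(\by)^{1/2}+\varrho
\lesssim\tri\bz-\by\tri+\varrho .
$$
The triangle inequality concludes the proof.
\end{proof}

On shape-regular background meshes the Dirichlet term can be removed from the
right-hand side.

\begin{thm}[C\'ea's lemma on unfitted meshes]\label{thm:cea}
Let Assumption~\ref{ass} hold. In setting (b), the minimizer $\bz_h$ of $J$ over
$\Sigma_h\times V_h$ satisfies
$$
\tri\bz-\bz_h\tri\lesssim\inf_{(\tau,v)\in\Sigma_h\times V_h}
\Big(\|\bz-(\tau,v)\|_X+\cN(\psi-\tau\bn)^{1/2}\Big).
$$
In particular, if $\G_N=\emptyset$, then for all data and all positions of $\G$,
$$
\|\bz-\bz_h\|_X\le C\inf_{\by\in\Sigma_h\times V_h}\|\bz-\by\|_X .
$$
\end{thm}

\begin{proof}
Let $v\in V_h$, and let $e\in H^1(D)$ be an extension of $u-v$ with
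$\|e\|_{1,D}\lesssim\|u-v\|_{1,\O}$. Let $I_h$ be the Cl\'ement operator on $\cT$,
which satisfies
$$
h_K^{-1}\|e-I_he\|_{0,K}+\|\nabla(e-I_he)\|_{0,K}\lesssim\|\nabla e\|_{0,\omega_K}.
$$
The function $v':=v+(I_he)|_\O\in V_h$ satisfies $u-v'=e-I_he$ in $\O$. By
\eqref{eq:cuttrace},
$$
\|u-v'\|_{1,\O}+\|h^{-1/2}(u-v')\|_{0,\G_D}\lesssim\|u-v\|_{1,\O}.
$$
Apply Theorem~\ref{thm:qo} with $\by=(\tau,v')$.
\end{proof}

\begin{cor}[networks with an unweighted penalty]
Let Assumption~\ref{ass} hold, let $\G_N=\emptyset$ and $h\equiv1$, and let the
second components of the pairs in $\cX\subset\Sigma\times H^1(\O)$ be networks of one
architecture as in example (c). Then every $\bz_h$ as in Theorem~\ref{thm:qo}
satisfies
$$
\|\bz-\bz_h\|_X\le C\big(\inf_{\by\in\cX}\|\bz-\by\|_X+\varrho\big),
$$
where $C$ depends on the architecture but not on the size of the network parameters.
\end{cor}

\begin{proof}
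For $h\equiv1$ the trace theorem gives $\tri\cdot\tri\simeq\|\cdot\|_X$. Apply
Theorem~\ref{thm:qo}.
\end{proof}

\begin{rem}[the $H^{1/2}$ barrier]
For general functions, a loss with an $L^2$ boundary penalty controls only the
$H^{1/2}(\O)$ norm \cite{MZ}. The corollary shows that within one architecture it
controls $H^1(\O)$. This does not give a rate for growing networks, because the norm
equivalence with $h\equiv1$ is not uniform in $N$; take $\lambda=h$ in
Proposition~\ref{prop:sharp}(i).
\end{rem}

\section{The Neumann residual on unfitted boundaries}\label{sec:neu}

We remain in setting (b). With the standard choice $\cN(q)=\|q\|^2_{0,\G_N}$,
Theorem~\ref{thm:cea} gives the optimal rate $h_{\max}^k$ for smooth solutions. For
rough fluxes the bound loses half an order, because a discrete flux can no longer
match the projected datum on a cut boundary. The weight $h$ would avoid this loss,
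but by itself it is unstable \cite{Z26}. We add a term that controls the local means
of the residual. It realizes a dual norm through an auxiliary unknown, in the spirit
of \cite{Ste,MSS}.

Partition $\G_N$ into measurable sets $\G_K\subset K$, $K\in\cT$. For
$q\in L^2(\G_N)$, let $\bar q$ be the piecewise constant function with
$\bar q|_K:=|K|^{-1}\int_{\G_K}q$. Let $D^0$ be the union of the elements that do not
meet $\overline{\G_D}$, and let $RT^0$ be the lowest-order Raviart--Thomas space on
$D$ with zero normal trace on $\partial D$. Define
$$
\cN_h(q):=\|h^{1/2}q\|^2_{0,\G_N}
+\min_{\xi\in RT^0}\big(\|\xi\|^2_{0,D}+\|\dv\xi-\bar q\|^2_{0,D^0}\big).
$$
In computations $\xi$ joins the other unknowns, and the system remains sparse,
symmetric and positive definite.

\begin{lem}[the Neumann term]\label{lem:neu}
For all $q\in L^2(\G_N)$,
$$
\cN_h(q)\simeq\|h^{1/2}q\|^2_{0,\G_N}+\|q\|^2_{-1/2,\G_N}.
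$$
\end{lem}

\begin{proof}
Let $Q$ be the space of piecewise constants that vanish outside $D^0$. Put
$\|c\|_{1,h}^2:=\|c\|^2_{0,D}+\sum_Fh_F^{-1}\|[c]\|^2_{0,F}$, where the sum runs over
the interior faces of $\cT$ and $h_F$ is the diameter of $F$. Let
$\mathcal B:RT^0\to Q$ be the divergence restricted to $D^0$. Integration by parts
and scaling show that its $L^2$ adjoint satisfies
$\|c\|^2_{0,D}+\|\mathcal B^*c\|^2_{0,D}\simeq\|c\|^2_{1,h}$. The minimum in the
definition of $\cN_h$ therefore equals
\begin{equation}\label{eq:dual}
\big((I+\mathcal B\mathcal B^*)^{-1}\bar q,\bar q\big)_{D^0}
\simeq\sup_{0\ne c\in Q}\frac{(\bar q,c)_D^2}{\|c\|^2_{1,h}} .
\end{equation}
For $w\in H^1_D$ and $c\in Q$, put
$E(w,c)^2:=\sum_Kh_K^{-1}\|w-c|_K\|^2_{0,\G_K}$. Then
\begin{equation}\label{eq:cw}
|(q,w)_{\G_N}-(\bar q,c)_D|\lesssim\|h^{1/2}q\|_{0,\G_N}E(w,c).
\end{equation}

Given $w\in H^1_D$, extend it boundedly to $H^1(D)$. Let $c$ be its elementwise mean
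on $D^0$ and zero elsewhere. We claim that
$\|w-c\|_{0,K}\lesssim h_K\|\nabla w\|_{0,\omega_K}$ for every $K$. In $D^0$ this is
Poincar\'e's inequality. Any other $K$ contains a point $y\in\overline{\G_D}$. By
(G3), the claimed bound holds for the norm of $w$ on $\O\cap B(y,h(y)/\kappa)$. This
set has measure $\gtrsim h_K^d$ by (G1), so Poincar\'e's inequality on $\omega_K$
proves the claim. With \eqref{eq:cuttrace} and the trace inequality on faces, we
obtain $\|c\|_{1,h}+E(w,c)\lesssim\|w\|_{1,\O}$.

Conversely, given $c\in Q$, let $w$ be the continuous piecewise linear function
whose value at each vertex is the value of $c$ on one adjacent element. We choose
an element that meets $\overline{\G_D}$ whenever there is one. Then
$w|_\O\in H^1_D$. Vertex patches are connected through faces, so
$\|h^{-1}(w-c)\|_{0,D}\lesssim\|c\|_{1,h}$. Inverse estimates on whole elements and
\eqref{eq:cuttrace} give $\|w\|_{1,\O}+E(w,c)\lesssim\|c\|_{1,h}$.

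These two constructions, with \eqref{eq:dual} and \eqref{eq:cw}, prove the two
inequalities.
\end{proof}

\begin{thm}[mixed boundary conditions]\label{thm:mixed}
Let Assumption~\ref{ass} hold, and let $\cN=\cN_h$. Then
\begin{equation}\label{eq:mixed}
\|\bz-\bz_h\|_X\lesssim\inf_{(\tau,v)\in\Sigma_h\times V_h}
\Big(\|\bz-(\tau,v)\|_X+\|h^{1/2}(\psi-\tau\bn)\|_{0,\G_N}\Big).
\end{equation}
Let moreover $0<s\le k$, with $s\ne\frac12$ if $\G_N\ne\emptyset$. Let
$u\in H^{1+s}(\O)$, and let $\sigma$ have an extension to $D$ with
$\sigma,\dv\sigma\in H^s(D)$. Then
$$
\|\bz-\bz_h\|_X\le C_sh_{\max}^s\big(\|u\|_{1+s,\O}+\|\sigma\|_{s,D}
+\|\dv\sigma\|_{s,D}+\|\psi\|_{0,\G_N}\big).
$$
\end{thm}

\begin{proof}
By Lemma~\ref{lem:neu}, $\cN_h$ is admissible. Since
$\|\psi-\tau\bn\|_{-1/2,\G_N}\le\|\sigma-\tau\|_{H(\dv;\O)}$, the lemma and
Theorem~\ref{thm:cea} give \eqref{eq:mixed}.

For the rate, let $v$ be a quasi-interpolant of an extension of $u$, and let $\tau$
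be the Raviart--Thomas interpolant of $\sigma$ on $D$. Standard estimates \cite{EG}
bound the first term of \eqref{eq:mixed}. For the second, (G2) gives
$h_K^{1/2}\|p\|_{0,\G\cap K}\lesssim\|p\|_{0,K}$ for polynomials $p$ of degree $k$.
If $s>\frac12$, subtract from $\sigma$ and $\tau$ a polynomial approximation of
$\sigma$ on $K$. This bound and the scaled trace theorem then give
$h_K^{1/2}\|\sigma-\tau\|_{0,\G\cap K}\lesssim h_K^s|\sigma|_{s,K}$. If $s<\frac12$,
let $U$ be the union of the elements that meet $\G$. The second term is at most a
constant times
$$
h_{\max}^{1/2}\|\psi\|_{0,\G_N}+\|\sigma-\tau\|_{0,U}+\|\sigma\|_{0,U}.
$$
Since $U$ lies within distance $h_{\max}$ of $\G$, the fractional Hardy inequality
\cite{Gri}, applied on both sides of $\G$, gives
$\|\sigma\|_{0,U}\lesssim h_{\max}^s\|\sigma\|_{s,D}$.
\end{proof}

\section{Error equivalence and a posteriori error estimation}\label{sec:apost}

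On cut meshes, the square root of the functional and the data term of \cite{Z26} do
not bound the error; see Proposition~\ref{prop:fail}. We give two replacements for
that term. The first does not depend on the approximation. For fixed $N'\ge N$ and
$k'\ge k$, let
$$
\osc(u):=\inf_{w\in\cP(h,N',k')}\tri(0,u-w)\tri .
$$
The second is computable. It is a localized Slobodeckij seminorm, of the kind
introduced by Faermann \cite{Fae}:
$$
\zeta(g)^2:=\int_{\G_D}\int_{\G_D\cap B(x,h(x))}
\frac{|g(x)-g(y)|^2}{|x-y|^d}\,ds_y\,ds_x .
$$

\begin{thm}[error equivalence]\label{thm:apost}
Let Assumption~\ref{ass} hold. For every $\by=(\tau,v)\in\Sigma\times\cP(h,N,k)$,
$$
\tri\bz-\by\tri\simeq J(\by)^{1/2}+\osc(u)\simeq J(\by)^{1/2}+\zeta(\phi-v),
$$
with constants that depend also on $N'$ and $k'$. In setting (b) with
$\G_N=\emptyset$, the least-squares solution $\bz_h=(\sigma_h,u_h)$ satisfies
$$
\|\bz-\bz_h\|_X\simeq J(\bz_h)^{1/2}+\zeta(\phi-u_h).
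$$
\end{thm}

\begin{proof}
By \eqref{eq:cont} and the choice $w=v$, both $J(\by)^{1/2}$ and $\osc(u)$ are
bounded by $C\tri\bz-\by\tri$. Conversely, for $w\in\cP(h,N',k')$, the pair
$\by-(\sigma,w)$ lies in $\Sigma\times\cP(h,NN',k')$. Theorem~\ref{thm:main} gives
$$
\tri\by-(\sigma,w)\tri\lesssim J(\by)^{1/2}+J(\sigma,w)^{1/2}
\lesssim J(\by)^{1/2}+\tri(0,u-w)\tri .
$$
The triangle inequality proves the first equivalence.

Let $g:=\phi-v$. By \eqref{eq:thick}, (G2) and the trace theorem of Jonsson and
Wallin \cite{JW}, $\|g\|^2_{1/2,\G_D}$ is equivalent to $\|g\|^2_{0,\G_D}$ plus the
double integral in $\zeta(g)^2$ taken over all of $\G_D\times\G_D$. In particular
$\zeta(g)\lesssim\|u-v\|_{1,\O}$. If $|x-y|\ge h(x)$, then also $|x-y|\ge h(y)/2$.
By (G2), $\int_{\G\setminus B(x,r)}|x-y|^{-d}\,ds_y\lesssim1/r$, so these pairs
contribute at most $C\|h^{-1/2}g\|^2_{0,\G_D}$. Hence
$\|g\|_{1/2,\G_D}\lesssim\zeta(g)+J(\by)^{1/2}$, and Lemma~\ref{lem:stab}, applied to
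$\bz-\by$, proves the second equivalence.

Finally, Theorem~\ref{thm:cea} gives
$\tri\bz-\bz_h\tri\simeq\|\bz-\bz_h\|_X$ when $\G_N=\emptyset$.
\end{proof}

\begin{rem}[the order of the oscillation]
The term $\osc(u)$ depends only on $u$ near $\G_D$. In setting (b), suppose that $u$
extends as a $C^{k'+1}$ function to a neighborhood of $\overline{\G_D}$. Take
$w=u+\chi(Iu-u)$, where $I$ is Lagrange interpolation of degree $k'$ and $\chi$ is a
cut-off that equals one within distance $h_{\max}$ of $\G_D$ and vanishes beyond
$2h_{\max}$. This gives $\osc(u)=O(h_{\max}^{k'+1/2})$. For solutions that are smooth
near $\G_D$, the functional alone is therefore reliable up to a term of arbitrarily
high order.
\end{rem}

\section{Counterexamples and the sharp weight}\label{sec:sharp}

We consider the Laplace equation in two dimensions, with $\G_N=\emptyset$ and $k=1$.
The mesh consists of equilateral triangles of small side $h$, and we use this
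constant as the length scale. One edge is $[-h/2,h/2]\times\{0\}$; let $K^+$ and
$K^-$ be the triangles above and below it. For $0<\theta\le1$ and $0<a\le h/8$, let
$$
\O:=\{x:\ |x_1|<\tfrac18,\ -\tfrac14<x_2<\theta(a-|x_1|)\}.
$$
These convex polygons have a uniform Lipschitz character, so all preceding results
hold for them with uniform constants. The set $\O\cap\{x_2>0\}$ is a triangle of
area $\theta a^2$ inside $K^+$.

The function $w:=(x_2)_+/(\theta a)$ belongs to $V_h$. Its trace $g$ equals
$(1-|x_1|/a)_+$ on the upper boundary and vanishes elsewhere. We have
\begin{equation}\label{eq:ex}
\|\nabla w\|^2_{0,\O}=1/\theta,\qquad\|g\|^2_{0,\G}\simeq a,\qquad
\|g\|_{1/2,\G}\simeq1 .
\end{equation}
In the last relation, the lower bound follows by scaling the Slobodeckij seminorm,
and the upper bound from the extension $(1-|x_1|/a)_+\min\{1,(1+x_2/a)_+\}$. Let $u$
be the harmonic function with trace $\phi:=g$, and let $\bz=(-\nabla u,u)$. Then
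$\|\bz\|_X\simeq1$.

\begin{prop}[what fails on cut meshes]\label{prop:fail}
Let $\theta=1$ and $a/h\to0$. None of the following holds with a uniform constant:
\begin{itemize}
\item[(i)] the inverse inequality \eqref{eq:inv};
\item[(ii)] the norm equivalence for all pairs whose Dirichlet trace is discrete;
\item[(iii)] the bound of the error by $J^{1/2}$ plus the $H^{1/2}$ distance from
$\phi$ to the discrete traces;
\item[(iv)] the norm equivalence on broken spaces, with the weight $h^{-1}$ on the
jumps of $v$ and $\tau\bn$.
\end{itemize}
\end{prop}

\begin{proof}
Statement (i) fails for $g$ by \eqref{eq:ex}. The trace of $u$ is discrete and
$J_0(\bz)\simeq a/h$, so (ii) fails. The zero pair has $J\simeq a/h$ and an error of
order one, so (iii) fails. For (iv), let $v=x_1/a$ and $\tau=-\nabla v$ on
$K^+\cap\O$, and let both vanish elsewhere. The volume residuals and the normal
jumps vanish. The remaining penalties are $O(a/h)$, whereas
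$\|\nabla v\|_{0,K^+\cap\O}=1$.
\end{proof}

All four statements hold on fitted shape-regular meshes \cite{Z26}. Thus
Theorem~\ref{thm:main} cannot be proved from the trace alone, and it depends on the
continuity of $v$.

Now let $J^\lambda$ be the functional with the weight $\lambda h^{-1}$, and let
$\bz_h^\lambda$ be its minimizer over $\Sigma_h\times V_h$. The mechanism in part
(ii) below is the one observed for Nitsche's method in \cite{dPLM}.

\begin{prop}[the weight $h^{-1}$ is sharp in both directions]\label{prop:sharp}
\leavevmode
\begin{itemize}
\item[(i)] For small $\lambda>0$ and $h\le\lambda^{1/3}/8$, there is a nonzero
$\by\in\Sigma_h\times V_h$ with
$J_0^\lambda(\by)\lesssim\lambda^{2/3}\|\by\|_X^2$.
\item[(ii)] For large $\lambda$ and every small $h$, there is a domain in the above
family for which
$$
\|\bz-\bz_h^\lambda\|_X\gtrsim\lambda^{1/2},\qquad
\inf_{\by\in\Sigma_h\times V_h}\|\bz-\by\|_X\lesssim1 .
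$$
For $\lambda\ge1$ and all data, the quasi-optimality constant is at most
$C\lambda^{1/2}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Put $\ell:=h\lambda^{-1/3}\le1/8$. The function
$\tilde u:=e^{-(x_2+1/4)/\ell}\cos(x_1/\ell)$ is harmonic, and
$\|\nabla\tilde u\|^2_{0,\O}\simeq1/\ell$. Let $v$ be its nodal interpolant and
$\tau$ the Raviart--Thomas interpolant of $-\nabla\tilde u$. Then $\dv\tau=0$,
$|v|\lesssim1$ on $\G$, and both interpolation errors are $O(h\ell^{-3/2})$. For
small $\lambda$ we obtain
$$
\|\nabla v\|^2_{0,\O}\gtrsim1/\ell,\qquad
J_0^\lambda(\tau,v)\lesssim h^2\ell^{-3}+\lambda/h=2\lambda^{2/3}/\ell .
$$

(ii) Let $a=h/8$ and $\theta=L/\lambda$, with $L$ to be fixed and $\lambda\ge L$.
Write $u_h$ for the second component of $\bz_h^\lambda$. Since
$J^\lambda(\bz_h^\lambda)\le J^\lambda(0,w)=1/\theta$, we have
$\|u_h-g\|^2_{0,\G}\le h/L$.

Let $\gamma\subset K^+\cup K^-$ be the part of the upper boundary where
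$|x_1|\le2a$. By continuity, $u_h=c_0+c_1x_1+c_\pm x_2$ on $K^\pm$. Since
$|K^\pm\cap\O|\gtrsim\theta a^2$ and $|x_2|\le\theta a$ on $\gamma$,
$$
|u_h-c_0-c_1x_1|\le\theta a\max|c_\pm|
\lesssim\theta^{1/2}\|\nabla u_h\|_{0,\O}\qquad\text{on }\gamma .
$$
By scaling, the $L^2(\gamma)$ distance from $g$ to the affine functions of $x_1$ is
at least $ch^{1/2}$, with an absolute constant $c>0$. Hence
$$
c\le L^{-1/2}+C\theta^{1/2}\|\nabla u_h\|_{0,\O}.
$$
With $L=4/c^2$ this gives $\|\nabla u_h\|_{0,\O}\gtrsim\lambda^{1/2}$. Since
$\|\bz\|_X\lesssim1$, both displayed bounds follow for large $\lambda$.

For the upper bound, note that $J\le J^\lambda\le\lambda J$. So
Theorem~\ref{thm:qo} applies to $\bz_h^\lambda$ with $\varrho^2=\lambda\min J$. By
\eqref{eq:cont} and Theorem~\ref{thm:cea}, $(\min J)^{1/2}$ is bounded by a constant
times the best approximation error in $X$.
\end{proof}

Consequently, among the weights $h^{-\alpha}$, only $\alpha=1$ gives both the norm
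equivalence and C\'ea's lemma with constants that are independent of the mesh and
of the cut.

\end{document}
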